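\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\kk}{\mathbf{k}}
\newcommand*{\Disc}{D_{\kk}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\SU}{\mathrm{SU}}
\newcommand*{\PU}{\mathrm{PU}}
\newcommand*{\hlf}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\title{Rigidity of Picard Modular Surfaces at the Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study which deformations of the cusps of a ball quotient surface extend to its Baily--Borel compactification. Among Picard modular surfaces with a smooth toroidal compactification, only finitely many of congruence level can be deformed at all. Over imaginary quadratic fields of discriminant $|D|\geq 5685$ none can, whether or not the group is a congruence group. For arbitrary lattices we show that Dehn filling by deformation is not a local operation: if the surface contains an embedded ball of radius $\rho$, then at least $(\sinh^2\rho)/143$ cusps must be filled at once.
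\end{abstract}

\setcounter{section}{-1}
\section{Introduction and statement of results}

A compact complex space is \emph{rigid} if the base of its semiuniversal deformation is supported at a point. Compact ball quotients of dimension at least two are rigid by a theorem of Calabi and Vesentini \cite{CV}. In the non-compact case the same holds for the pair formed by the toroidal compactification and its boundary, see Fujiki \cite{Fu}.

The Baily--Borel compactification of a surface behaves differently. Its cusps are cones over elliptic curves, and those of degree at most $9$ can be smoothed locally \cite{Pi}. Fu, Hein and Jiang \cite{FHJ} regard such a smoothing as a K\"ahler analogue of Thurston's Dehn filling. Sometimes it can be carried out globally: there is a ball quotient whose compactification is an intersection of three cubics in $\mathbb{P}^5$.

This raises a local--global problem. For divisors at a boundary component, such problems were studied by Bruinier and Freitag \cite{BF} and, for unitary groups, by Hofmann \cite{Hof}. We start from Hofmann's description of the cusp and treat the problem for deformations.

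Let $V_\C$ be a hermitian space of signature $(1,2)$ with symmetric domain $\mathbb{D}$. We call a non-uniform lattice $\Gamma\subset\PU(V_\C)$ \emph{regular} if it is torsion free and the stabilizers of its cusps are unipotent. Every neat lattice is regular. Write $X_\Gamma=\Gamma\backslash\mathbb{D}$, and $X_\Gamma^*$ for the Baily--Borel compactification.

Suppose that $V_\C=V\otimes_\kk\C$ for a hermitian space $V$ over an imaginary quadratic field $\kk$ of discriminant $\Disc$, and let $L\subset V$ be a lattice. If the preimage of $\Gamma$ in $\SU(V_\C)$ is commensurable with $\SU(L)$, we call $\Gamma$ a \emph{Picard modular group} over $\kk$. It is a \emph{congruence group} if this preimage contains a principal congruence subgroup of $\SU(L)$. Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $|\Disc|\geq 5685$, then $X_\Gamma^*$ is rigid for every regular Picard modular group $\Gamma$ over $\kk$, congruence or not.
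\item Up to conjugation, and over all fields $\kk$ together, there are only finitely many regular congruence groups $\Gamma$ for which $X_\Gamma^*$ is not rigid.
\end{enumerate}
\end{theorem}

Thus almost all of these surfaces are isolated points in the moduli space of stable surfaces. The congruence hypothesis in part 2 cannot be dropped (Remark \ref{rmk:examples}), and in higher dimension there are no exceptions (Remark \ref{rmk:higher}). We do not expect the bound $5685$ to be sharp, and we do not determine the exceptional groups.

Our second result concerns arbitrary regular lattices, including non-arithmetic ones. A \emph{filling of $n\geq1$ cusps} is a flat projective family $X_s$ over a smooth pointed curve with $X_0=X_\Gamma^*$, such that the general fibre has at most rational double points near $n$ of the cusps, and a simple elliptic singularity of unchanged degree near each of the others. These are the only ways in which a cusp can deform \cite{Wah}. If the filled cusps have degrees $d_1,\dots,d_n$, set
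\[
\delta=3\sum_{i=1}^n(12-d_i)\leq 33n .
\]

\begin{theorem}\label{thm:fill}
Let $\Gamma$ be a regular lattice which admits a filling of $n$ cusps.
\begin{enumerate}
\item If the Euler number satisfies $e(X_\Gamma)>56\,\delta^2$, then $X_\Gamma$ is fibred by possibly punctured curves of Euler number at least $-2\delta$.
\item If $X_\Gamma$ contains an embedded ball of radius $\rho$, for the metric of holomorphic curvature $-4$, then $n\geq(\sinh^2\rho)/143$.
\end{enumerate}
\end{theorem}

By contrast, any single cusp of a hyperbolic three-manifold can be filled on its own.

\textit{The paper is organized as follows.} Section \ref{sec:setup} describes the cusps and attaches an invariant $c$ to each pair of them. In section \ref{sec:local} we bound the pole order of local deformations and prove a weighted vanishing theorem. This gives a criterion for rigidity in terms of $c$. In section \ref{sec:main} we show that the discriminant divides the product of $c$ with the degree of either cusp, and deduce Theorem \ref{thm:main}. Section \ref{sec:fill} proves Theorem \ref{thm:fill} by a different, algebraic method.

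\section{Hermitian spaces and modular surfaces}\label{sec:setup}

\subsection{A symmetric domain}
The form $\hlf{\cdot}{\cdot}$ is linear in its left argument, and $\mathbb{D}$ is the set of positive lines in $V_\C$. Given an isotropic vector $\ell$, choose an isotropic $\ell'$ with $\hlf{\ell'}{\ell}=1$, and $e\perp\ell,\ell'$ with $\hlf{e}{e}=-1$. The points of $\mathbb{D}$ are represented by the vectors $z=\ell'-i\tau\ell+\sigma e$ for which
\[
y_\ell(z):=\frac{\hlf{z}{z}}{2|\hlf{z}{\ell}|^2}=\Im\tau-\tfrac12|\sigma|^2
\]
is positive. With $y=y_\ell$, the invariant K\"ahler form is
\begin{equation}\label{eq:omega}
\omega=-i\partial\bar\partial\log\hlf{z}{z}
=\frac{i\,\partial y\wedge\bar\partial y}{y^2}+\frac{i\,d\sigma\wedge d\bar\sigma}{2y}.
\end{equation}

\subsection{Stabilizer of a cusp}
The Heisenberg group of $\ell$ consists of the maps $[h,t]$, with $h\in\R$ and $t\in\C$, given by
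\begin{equation}\label{eq:heis}
\ell\mapsto\ell,\qquad e\mapsto e+\bar t\ell,\qquad
\ell'\mapsto\ell'+te+\bigl(\tfrac12|t|^2-ih\bigr)\ell .
\end{equation}
Let $\Gamma$ be regular and let $[\ell]$ be a cusp. Its stabilizer $\Gamma_\ell$ is a lattice in this group. \emph{We always scale $\ell$ so that the centre of $\Gamma_\ell$ is generated by}
\[
T_\ell=[1,0]:\ v\mapsto v-i\hlf{v}{\ell}\ell .
\]
This determines $\ell$ up to a factor of modulus one. The numbers $t$ which occur in $\Gamma_\ell$ form a lattice $M_\ell\subset\C$. The positive integer $d_\ell=2\operatorname{covol}(M_\ell)$ is the \emph{degree} of the cusp.

For two distinct cusps $[\ell],[m]$ of $\mathbb{D}$, possibly equivalent under $\Gamma$, we set
\[
c(\ell,m)=|\hlf{\ell}{m}|^2 .
\]

\begin{lemma}\label{lem:horo}
The horoballs $\{y_\ell>a\}$ and $\{y_m>b\}$ are disjoint if and only if $ab\,c(\ell,m)\geq1$. In particular, $c$ has a positive lower bound depending only on $\Gamma$.
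\end{lemma}
\begin{proof}
Take $\ell'$ proportional to $m$. Then $y_m=y_\ell/(c|\tau|^2)$ and $y_\ell\leq|\tau|$. Hence $y_\ell y_m\leq1/c$, with equality along the geodesic $\sigma=0$, $\tau\in i\R_{>0}$. This proves the first claim. The second follows because the horoballs $\{y_\ell>a\}$ are pairwise disjoint for large $a$.
\end{proof}

\subsection{Boundary components}
The function $q=\exp(2\pi i\tau)$ identifies $\Gamma_\ell\backslash\{y_\ell>a\}$ with a punctured disc bundle in a line bundle $N$ of degree $-d_\ell$ over $E_\ell=\C/M_\ell$. Adding the zero sections gives the smooth toroidal compactification $\overline X_\Gamma$, with boundary $D$. Contracting them gives the normal projective Gorenstein surface $X_\Gamma^*$. Its canonical class $K$ is ample and pulls back to $K_{\overline X_\Gamma}+D$. Intersection numbers with $K$ are computed by integrating $3\omega/2\pi$, and
\begin{equation}\label{eq:prop}
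K^2=3\,e(X_\Gamma).
\end{equation}
See \cite{Mu}, and \cite{Mok} for non-arithmetic lattices.

\section{Local deformations and a vanishing theorem}\label{sec:local}

\subsection{The local deformation space}
Near a cusp of degree $d$, the surface $X_\Gamma^*$ is the cone with coordinate ring $\bigoplus_{\nu\geq0}H^0(E_\ell,N^{-\nu})$. The space $T^1$ of its first order deformations is finite-dimensional and graded. Restriction to the punctured cone gives embeddings
\begin{equation}\label{eq:T1}
T^1(\nu)\subset H^1(E_\ell,\mathcal{A}\otimes N^{-\nu}),
\end{equation}
where $\mathcal{A}$ is the bundle of $\C^\times$-invariant vector fields. We use two facts from Pinkham \cite[\S\S7, 9]{Pi}.

\begin{enumerate}
\item For $d=1,2,3$ the cone is a weighted homogeneous hypersurface of degree $6,4,3$. For $d\geq4$ its ideal is generated by quadrics. As $T^1$ is a quotient of the normal module, its weights are at least $-6,-4,-3,-2$ in these four cases.
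\item For $d\geq10$ the reduction of the semiuniversal base is the smooth curve obtained by varying $E_\ell$. Its tangent space is $T^1(0)$.
\end{enumerate}
Accordingly, we define $\kappa_\ell$ by the table
\[
\begin{array}{c|ccccc}
d_\ell&1&2&3&4,\dots,9&\geq10\\ \hline
\kappa_\ell&6&4&3&2&0
\end{array}
\]
and note that in every case
\begin{equation}\label{eq:36}
\kappa_\ell^2\,d_\ell\leq36 .
\end{equation}
Cusps with $d_\ell\leq9$ are called \emph{small}. We write $\Theta$ for the holomorphic tangent bundle of $X_\Gamma$.

\begin{lemma}\label{lem:growth}
If $X_\Gamma^*$ is not rigid, there is a non-zero class in $H^1(X_\Gamma,\Theta)$ with a Dolbeault representative $\alpha$ such that, for some constant $C$ and near every cusp,
\[
|\alpha|\leq C\,y_\ell^{\,C}\exp(2\pi\kappa_\ell\,y_\ell).
\]
\end{lemma}
\begin{proof}
Embed the semiuniversal base of $X_\Gamma^*$ in its Zariski tangent space. It contains an arc $s\mapsto s^j\xi+O(s^{j+1})$ with $\xi\neq0$. Since $X_\Gamma^*$ is normal, a first order deformation which is trivial on $X_\Gamma$ is trivial. So $\xi$ has non-zero image in $H^1(X_\Gamma,\Theta)$.

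The global base maps to the semiuniversal base of each cusp, and the differential of this map sends $\xi$ to its localization $\xi_\ell\in T^1$. The image arc is $s^j\xi_\ell+O(s^{j+1})$, and it lies in the reduced base. By the two facts above, $\xi_\ell$ has only components of weight $\nu\geq-\kappa_\ell$.

By \eqref{eq:T1}, a component of weight $\nu$ is represented by a form
\[
q^\nu\bigl(a(\sigma)\partial_\sigma+b(\sigma)\partial_\tau\bigr)\,d\bar\sigma
\]
with smooth $a$ and $b$. We may let $\sigma$ range over a compact fundamental domain, so by \eqref{eq:omega} this form satisfies the stated bound. Using cut-off functions, we modify any representative of $\xi$ by an exact form so that near each cusp it is a finite sum of such terms.
\end{proof}

\subsection{A criterion for rigidity}

\begin{proposition}\label{prop:crit}
Let $\Gamma$ be a regular lattice. Suppose that
\[
\inf\ \frac{c(\ell,m)}{\kappa_\ell\kappa_m}>16\pi^2,
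\]
the infimum being over all pairs of distinct small cusps of $\mathbb{D}$. Then $X_\Gamma^*$ is rigid.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:horo} there are $\Gamma$-invariant numbers $a_\ell>0$ such that the horoballs $\{y_\ell>a_\ell\}$ are pairwise disjoint and
\[
1/a_\ell>4\pi\kappa_\ell .
\]
Indeed, take $a_\ell$ slightly below $1/(4\pi\kappa_\ell)$ for the small cusps, and very large for the others.

Since $\int_{a}^\infty y^{-2}dy=1/a$, we can choose $\varepsilon>0$ and smooth functions $f_\ell$, supported in $(a_\ell,\infty)$ and depending only on the orbit of the cusp, with
\[
0\leq f_\ell''(y)\leq\frac{1-\varepsilon}{y^2},\qquad
\lim_{y\to\infty}f_\ell'(y)>4\pi\kappa_\ell .
\]
The function $\varphi=\sum_\ell f_\ell(y_\ell)$ descends to $X_\Gamma$. At each point at most one summand is non-zero, and $f_\ell'\geq0$. So by \eqref{eq:omega}
\begin{equation}\label{eq:weight}
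i\partial\bar\partial\varphi
=f_\ell''\,i\partial y\wedge\bar\partial y-\tfrac12f_\ell'\,i\,d\sigma\wedge d\bar\sigma
\leq(1-\varepsilon)\,\omega .
\end{equation}

At the origin of the unit ball, the metric $\omega$ has coefficients $\delta_{jk}(1+|z|^2)+\bar z_jz_k+O(|z|^4)$. Hence the curvature tensor of $\Theta^*$ is $\delta_{jk}\delta_{\lambda\mu}+\delta_{j\lambda}\delta_{k\mu}$, and its Nakano form on $\Theta\otimes\Theta^*$ is
\[
u\longmapsto|u|^2+|\operatorname{Tr}u|^2 .
\]
Now give $\Theta$ the metric $|\cdot|^2e^{-\varphi}$. This subtracts $i\partial\bar\partial\varphi$ from the curvature of $\Theta^*$. By \eqref{eq:weight}, the new Nakano form is at least $\varepsilon|u|^2$. The Bochner--Kodaira--Nakano inequality then gives
\[
\|\bar\partial u\|^2+\|\bar\partial^*u\|^2\geq\varepsilon\|u\|^2
\]
for compactly supported $(2,1)$-forms with values in $\Theta^*$. The conjugate linear Hodge star transfers this to $(0,1)$-forms with values in $\Theta$. As $X_\Gamma$ is complete, every smooth closed $(0,1)$-form with values in $\Theta$ which is square integrable against $e^{-\varphi}$ is exact, see \cite[VII.7 and VIII.3--4]{De}.

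For a form $\alpha$ as in Lemma \ref{lem:growth}, the function $|\alpha|^2e^{-\varphi}$ is bounded. The volume is finite, so $\alpha$ is exact. By that lemma, $X_\Gamma^*$ is rigid.
\end{proof}

\begin{rmk}\label{rmk:higher}
In dimension $r\geq3$ the boundary components are abelian varieties of dimension at least two, and $\mathcal{A}$ is an extension of trivial bundles. The right hand side of \eqref{eq:T1} then vanishes for $\nu\neq0$. So we may take all $\kappa_\ell=0$, and the same proof, with $(r,r-1)$-forms, shows that $X_\Gamma^*$ is always rigid.
\end{rmk}

\section{The main result}\label{sec:main}

\subsection{The distance between two cusps}

\begin{lemma}\label{lem:div}
Let $\Gamma$ be a regular Picard modular group over $\kk$, let $[\ell]\neq[m]$ be cusps, and put $c=c(\ell,m)$. Then:
\begin{enumerate}
\item $c$ is an integer, and $2ch\in\Z$ for all $[h,t]\in\Gamma_\ell$;
\item $Q(t)=c|t|^2/\sqrt{|\Disc|}$ is an integral quadratic form on $M_\ell$, of discriminant $-c^2d_\ell^2/|\Disc|$;
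\item $\Disc$ divides $c\,d_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
A unipotent element which has a $\kk$-rational power is $\kk$-rational. So $\Gamma_\ell$ and $T_m$ lie in an arithmetic subgroup of $\SU(V)$, and the traces of their products lie in $\cO_\kk$.

Take $\ell'$ proportional to $m$, so that $T_m-1=-ic\,\hlf{\cdot}{\ell'}\ell'$. For $[h,t]\in\Gamma_\ell$, formula \eqref{eq:heis} gives
\[
\operatorname{Tr}\bigl([h,t](T_m-1)\bigr)=-ic\,\hlf{[h,t]\ell'}{\ell'}
=-c\bigl(h+\tfrac i2|t|^2\bigr)\in\cO_\kk .
\]
Taking $[h,t]=[1,0]$ shows $c\in\Z$. Taking real and imaginary parts shows $2ch\in\Z$ and $Q(t)\in\Z$. The form $|t|^2$ has discriminant $-4\operatorname{covol}(M_\ell)^2=-d_\ell^2$ on $M_\ell$. This proves 1 and 2.

The number $t$ is the matrix, in fixed complex bases, of the map $V_\C/\ell^\perp\to\ell^\perp/\C\ell$ induced by $[h,t]-1$. This map is defined over $\kk$, so $M_\ell$ is similar to a lattice in $\kk$. Hence the discriminant of $Q$ is $f^2\Disc$ for an integer $f\geq1$. Comparing with 2 gives $c\,d_\ell=f|\Disc|$.
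\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Apply Lemma \ref{lem:div} to both orderings of a pair of small cusps. Together with \eqref{eq:36}, this gives
\[
\frac{c(\ell,m)}{\kappa_\ell\kappa_m}\geq
\frac{|\Disc|}{\kappa_\ell\kappa_m\sqrt{d_\ell d_m}}\geq\frac{|\Disc|}{36}.
\]
Since $576\pi^2<5685$, part 1 follows from Proposition \ref{prop:crit}.

For part 2, let $\Gamma$ be a regular congruence group with $X_\Gamma^*$ not rigid. By part 1 there are finitely many possibilities for $\kk$. By Proposition \ref{prop:crit} and the integrality of $c$, there are small cusps with $c=c(\ell,m)<5685$. Let $G$ be the group generated by $\Gamma_\ell$ and $T_m$, written in a basis $\ell,e,\ell'$ with $\ell'$ proportional to $m$.

We claim that $G$ can be taken from a finite list. The form $Q$ has bounded discriminant, so there are finitely many possibilities for $M_\ell$ up to rotation. A rotation is absorbed by changing $e$. The group $\Gamma_\ell$ is determined by $M_\ell$ and by the values of $h$ modulo $\Z$ on a basis of $M_\ell$, and these lie in $\frac1{2c}\Z$. Finally, $T_m$ is determined by $c$. This proves the claim.

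The Zariski closure of $G$ contains the Heisenberg group of $\ell$. It also contains the group $\SU(1,1)$ generated by the one-parameter groups through $T_\ell$ and $T_m$, and hence the Heisenberg group of $m$. So $G$ is Zariski dense in $\SU(V)$. In particular, the $\kk$-span of $G$ is $\operatorname{End}_\kk(V)$, and the rational structure of $\SU(V_\C)$ is determined by $G$ and $\kk$.

By strong approximation for finitely generated Zariski dense subgroups \cite{We}, the closure of $G$ in the finite adelic points of $\SU(V)$ is open. Its rational points form a lattice $\Gamma_G$ which depends only on $G$ and $\kk$. As $\Gamma$ is a congruence group, it contains the image of $\Gamma_G$. A lattice in $\PU(1,2)$ is contained in only finitely many lattices \cite{Wan}, and part 2 follows. \qed

\begin{rmk}\label{rmk:examples}
Exceptions occur over $\Q(\sqrt{-3})$.

(a) Let $l_1,\dots,l_6$ be equations for the six lines through four general points of $\mathbb{P}^2$. Hirzebruch's cover $x_j^3=l_j$ is an intersection of three cubics in $\mathbb{P}^5$, with $36$ simple elliptic points of degree $3$ \cite{Hi83}. It has $K^2=243$. A smooth intersection has Euler number $405$, so the smooth locus of the cover has Euler number $405-36\cdot9=81$. By \cite{Ko} it is a ball quotient. Perturbing the cubics fills all its cusps.

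(b) Hirzebruch \cite{Hi84} found a toroidal compactification which is the one-point blow-up of $E\times E$, with four boundary curves of degree $1$, one of them coming from $E\times\{0\}$. It is Picard modular \cite{Hol}, and Riemann--Roch gives $\chi(\Theta(-\log D))=2$. Pull it back by an isogeny of degree $j$ on the second factor. Contract the $j$ curves above $E\times\{0\}$, and let $(Y,D')$ be the resulting pair. Then $Y$ has $j$ hypersurface singularities with $\dim T^1=10$. Each contributes length one to the first higher direct image of $\Theta(-\log D)$, so $\chi(\Theta_Y(-\log D'))=3j$. Obstruction theory gives $(Y,D')$ at least $10j-3j$ moduli. Contracting $D'$ in the family, we obtain infinitely many non-rigid surfaces $X_\Gamma^*$.
\end{rmk}

\section{Application to Dehn filling}\label{sec:fill}

Let $X_s$ be a flat projective family over a smooth curve $T$. Assume that the general fibre has ample canonical class, that its singularities are rational double points or simple elliptic, and that the general fibres are not all isomorphic. Let $\F$ be an algebraic closure of $\C(T)$. Choose a non-constant $s\in\C(T)$, and put $\partial=d/ds$.

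Let $S$ be the minimal resolution of the generic fibre over $\F$, and let $D$ be the sum of the elliptic exceptional curves. Then $A=K_S+D$ is nef and big. Set
\[
\Omega=\Omega^1_{S/\F}(\log D),\qquad \delta=3c_2(\Omega)-A^2 .
\]
The integer $\delta$ is non-negative by the logarithmic Miyaoka--Yau inequality \cite{Ko}.

\begin{proposition}\label{prop:fib}
If $A^2>168\,\delta^2$, then $S$ has a fibration over a curve whose fibres $\Phi$ satisfy $A\cdot\Phi\leq2\delta$.
\end{proposition}

We assume $A^2>168\,\delta^2$ until the end of section \ref{sub:fib}.

\subsection{A derivation with few poles}

\begin{lemma}\label{lem:reider}
There are an effective divisor $E$ on $S$ with $A\cdot E\leq\delta$, and a derivation $\cD$ of $\F(S)$ extending $\partial$, which defines a homomorphism $\Omega^1_{S/\C}(\log D)\to\cO(E)$.
\end{lemma}
\begin{proof}
Put $\mathcal{P}=\Omega^1_{S/\C}(\log D)$ and $c_2=c_2(\Omega)$. There is an exact sequence
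\[
0\to\cO\,ds\to\mathcal{P}\to\Omega\to0 .
\]
Since $A^2>8\delta$, we have $0<8c_2<3A^2$.

Let $\cO(M)\subset\Omega$ be saturated. Then $c_2\geq M\cdot(A-M)$. By the Bogomolov--Sommese theorem \cite[6.9]{EV}, $M$ is not big, so either $A\cdot M\leq0$ or $M^2\leq0$. In both cases $A\cdot M\leq c_2<3A^2/8$. Degrees of subsheaves of $\Omega$ with respect to a fixed ample $H_0$ are bounded above. So for small rational $\varepsilon>0$, the ample class $H=A+\varepsilon H_0$ satisfies
\begin{equation}\label{eq:slope}
H\cdot M<\tfrac12H\cdot A\ \text{ for all such $M$},\qquad H\cdot A\leq A^2+1 .
\end{equation}

The map $\mathcal{P}\to\Omega$ makes $\mathcal{P}\oplus\cO$ a logarithmic Higgs bundle of rank four. An $H$-semistable logarithmic Higgs sheaf of rank $r$ satisfies $2rc_2\geq(r-1)c_1^2$, see \cite{Mo,La}. Hence $\mathcal{P}\oplus\cO$ is unstable. Its maximal destabilizing subsheaf is preserved by scaling the second summand, so it has the form $\mathcal{G}\oplus\mathcal{G}_0$. Its slope exceeds $H\cdot A/4$.

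If $\mathcal{G}_0=0$, then $\mathcal{G}\subset\cO\,ds$ has non-positive degree. So $\mathcal{G}_0=\cO$. By \eqref{eq:slope}, the image of $\mathcal{G}$ in $\Omega$ must have rank two. Thus $\mathcal{G}$ has rank two and meets $\cO\,ds$ trivially. It follows that $\mathcal{P}/\mathcal{G}=I_Z(E)$, where $Z$ is finite and $E$ is the zero divisor of the image of $ds$. The quotient map defines $\cD$.

The slope inequality gives $H\cdot E<H\cdot A/4$, and hence $4A\cdot E\leq A^2$. As $\mathcal{G}\oplus\cO$ is semistable, $3c_2(\mathcal{G})\geq(A-E)^2$. Since $c_2\geq c_2(\mathcal{G})+(A-E)\cdot E$, we obtain
\[
\delta\geq A\cdot E-2E^2 .
\]
By the Hodge index theorem, $E^2\leq(A\cdot E)^2/A^2\leq A\cdot E/4$. So $A\cdot E\leq2\delta$. Then $E^2\leq4\delta^2/A^2<1$, which gives $A\cdot E\leq\delta$.
\end{proof}

\subsection{The polar divisor}
For a prime divisor $B$ over $S$ with valuation $v$, define the \emph{logarithmic pole order}
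\[
\lambda_B=\max\Bigl(0,\ \max_{f\neq0}\bigl(v(f)-v(\cD f)\bigr)\Bigr).
\]
For a component $B$ of $E+D$ we have $\lambda_B\leq\operatorname{mult}_BE+1$, and $\lambda_B\leq\operatorname{mult}_BE$ if $B\subset D$. In either case $\lambda_B\leq2\operatorname{mult}_BE$.

Let $\pi:\widetilde S\to S$ be a log resolution of $E+D$ which is an isomorphism away from this divisor. Put $\widetilde\Lambda=\sum\lambda_BB$, the sum being over the components of $\pi^{-1}(E+D)$. Let $\widetilde\Delta$ be the reduced union of $\widetilde\Lambda$ and the strict transform of $D$. Then $\cD$ maps $\Omega^1_{\widetilde S/\C}(\log\widetilde\Delta)$ to $\cO(\widetilde\Lambda)$, and
\begin{equation}\label{eq:deg}
\pi^*A\cdot\widetilde\Lambda\leq2\delta .
\end{equation}
Since $D$ is smooth, $K_{\widetilde S}+\widetilde\Delta\geq\pi^*A$ is big.

By a \emph{model} we mean a projective log canonical pair $(Y,\Delta)$ with quotient singularities, obtained from $(\widetilde S,\widetilde\Delta)$ by contracting components of $\widetilde\Lambda$. We write $\Lambda$ for the image of $\widetilde\Lambda$. The divisor $K_Y+\Delta$ is big.

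Formally, each point of $\Delta$ is the quotient of a smooth chart by a finite group acting freely off the origin. The preimage of $\Delta$ is reduced and log canonical, so it is $\{y=0\}$ or $\{xy=0\}$. In the second case we call the point a \emph{node}. Let $B$ be a component of $\Lambda$ with a branch $\{y=0\}$, and put $\lambda=\lambda_B$. In the two kinds of chart,
\begin{equation}\label{eq:chart}
\cD=\partial+y^{-\lambda}(a\,\partial_x+b\,y\partial_y),\qquad
\cD=\partial+x^{-\lambda'}y^{-\lambda}(a\,x\partial_x+b\,y\partial_y).
\end{equation}
Here $a,b$ are power series, $\partial$ acts on coefficients, and $\lambda'\geq0$ is the pole order of the other branch.

Regard the normalization of $B$ as an orbifold curve, with a point of order $r$ having degree $1/r$. As $\lambda>0$, the pair $(a,b)$ restricts to a non-zero section of $\Theta_Y(-\log\Delta)(\Lambda)$ on this curve. There, $\Theta_Y(-\log\Delta)$ has the trivial subbundle spanned by $y\partial_y$, with quotient of degree $-(K_Y+\Delta)\cdot B$. So there are two cases:
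\begin{align}
a|_B\neq0:&\qquad\Lambda\cdot B=(K_Y+\Delta)\cdot B+\deg\operatorname{div}(a|_B);\label{eq:tan}\\
a|_B=0:&\qquad\Lambda\cdot B=\deg\operatorname{div}(b|_B)\geq0 .\label{eq:ver}
\end{align}

Starting from $\widetilde S$, we repeatedly contract a component $B$ of $\Lambda$ with $(K_Y+\Delta)\cdot B<0$ and $\Lambda\cdot B\leq0$. Such a curve has $B^2<0$, because $K_Y+\Delta$ is big. So these are steps of a log minimal model program \cite[\S3.7]{KM}, and they end at a dlt model $(Y,\Delta)$. On this model the components of $\Delta$ are smooth, nodes are smooth points of $Y$, and the other singular points on $\Delta$ are cyclic quotients. By \eqref{eq:tan} and \eqref{eq:ver}, $\Lambda$ is now nef.

Since $\Lambda\cdot B\leq0$ at every step, the pullback of $\Lambda$ to $\widetilde S$ is at most $\widetilde\Lambda$. From \eqref{eq:deg} and the Hodge index theorem we get
\begin{equation}\label{eq:small}
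\Lambda^2\leq4\delta^2/A^2<1/42 .
\end{equation}

\begin{lemma}\label{lem:gap}
On this model, $\Lambda\cdot B=0$ for every component $B$ of $\Lambda$.
\end{lemma}
\begin{proof}
By \eqref{eq:small}, it suffices to show that $\Lambda\cdot B>0$ implies $\lambda_B\,\Lambda\cdot B\geq1/42$.

We begin with a local estimate. Let $p\in B$ be a singular point of order $r>1$, and suppose that $x^{k+1}$ occurs in $a(x,0)$, or $x^k$ in $b(x,0)$, for some $k\geq1$. We claim that
\begin{equation}\label{eq:index}
k/r\geq1/(2\lambda).
\end{equation}
Let the group act on $(x,y)$ with weights $(w,1)$, where $0<w<r$. Invariance of $\cD$ gives $kw\equiv\lambda\pmod r$. The monomial valuation $v$ with $v(x)=w/r$ and $v(y)=1/r$ belongs to an end curve of the minimal resolution of $p$. This curve has been contracted, so its pole order is positive. The operators $\partial$, $x\partial_x$ and $y\partial_y$ do not lower $v$. Hence $\cD$ contains $x\partial_x$ or $y\partial_y$ with an invariant coefficient $x^iy^{-j}$ of negative valuation. This means
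\[
iw\equiv j\pmod r,\qquad j-iw\geq r,\qquad i\geq-1,\qquad j\leq\lambda .
\]
If $i\geq0$, then $r\leq\lambda$. If $i=-1$, then $j\geq1$ and $r$ divides $\lambda+kj$, so $r\leq2k\lambda$. This proves \eqref{eq:index}.

Now let $\Lambda\cdot B>0$. In case \eqref{eq:ver}, the estimate gives $\Lambda\cdot B\geq1/(2\lambda)$. In case \eqref{eq:tan} we use adjunction:
\[
(K_Y+\Delta)\cdot B=2g(B)-2+\#\{\text{nodes on }B\}+\sum_p(1-1/r_p).
\]
If this is positive, it is at least $1/42$ and we are done. Suppose that it is not. Then $B$ carries a node, for otherwise $\lambda B^2=\Lambda\cdot B>0$, and a big divisor would be positive on $B$. So $B$ is rational, and there are three possibilities.

If $B$ has two nodes and no singular point, or one node and two singular points of order two, then $\Lambda\cdot B\in\frac12\Z$. Otherwise $B$ has one node and at most one singular point. With no singular point, $\Lambda\cdot B$ is an integer. With a singular point of order $r$, at which $a|_B$ vanishes to order $l$, formula \eqref{eq:tan} gives
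\[
\Lambda\cdot B\in\frac{l-1}{r}+\Z_{\geq0}.
\]
A positive number of this form is at least $1/2$ if $l\leq1$, and at least $1/(2\lambda)$ by \eqref{eq:index} if $l\geq2$.
\end{proof}

\subsection{Construction of the fibration}\label{sub:fib}

\begin{proof}[Proof of Proposition \ref{prop:fib}]
Suppose first that $\Lambda=0$. Only rational curves were contracted, so $\Delta$ is the birational transform of all of $D$. Spread $(Y,\Delta)$ out over a curve. Then $\cD$ is a regular vector field on the total space, which lifts $\partial$ and is tangent to $\Delta$. Its flow identifies nearby pairs $(Y_s,\Delta_s)$. But $X_s$ is the log canonical model of any resolution of $Y_s$ on which the strict transform of $\Delta_s$ is smooth, taken with that transform as boundary. So the general fibres $X_s$ would all be isomorphic. Hence $\Lambda\neq0$.

By Lemma \ref{lem:gap} and the choice of the model, $(K_Y+\Delta)\cdot B\geq0$ for all components $B$ of $\Lambda$. Each connected component of $\Lambda$ is nef, so it contains a curve on which the big divisor $K_Y+\Delta$ is positive. By Zariski's lemma, the components with $(K_Y+\Delta)\cdot B=0$ form a negative definite configuration. We contract it. The contraction is crepant and its image points lie on the boundary, so they are log terminal points of the surface, that is, quotient singularities. The new surface is projective by \cite{Ar}. Thus we get another model, again denoted $(Y,\Delta)$, and the old polar divisor is the pullback of the new one.

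Now every component $B$ of $\Lambda$ satisfies $(K_Y+\Delta)\cdot B>0=\Lambda\cdot B$. So we are in case \eqref{eq:ver}, and $b|_B$ has no zeros. Two branches of $\Lambda$ cannot meet at a node: in \eqref{eq:chart}, the branch $y=0$ would give $b(0,0)\neq0$, and the branch $x=0$ would give $b(0,y)=0$. Hence each $B$ is a connected component of $\Lambda$, and $B^2=0$.

Fix such a $B$. In every chart, \eqref{eq:chart} gives
\[
\cD(y^jf)\equiv j\,b\,y^{j-\lambda}f\pmod{y^{j-\lambda+1}},
\]
where $b$ is a unit. So for $j\geq1$, the derivation induces an isomorphism
\[
\cO(-jB)/\cO(-(j+1)B)\ \xrightarrow{\ \sim\ }\ \cO((\lambda-j)B)/\cO((\lambda-j-1)B).
\]
By successive approximation, the equation $\cD u=1$ has locally a unique formal solution vanishing on $B$. These solutions glue to a function $u$ on the formal completion along $B$, with divisor $\lambda B$.

The powers $u^{-1},\dots,u^{-j}$ are linearly independent sections of $\cO(j\lambda B)/\cO$. Hence
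\[
h^0(Y,\cO(j\lambda B))\geq j+1-h^1(Y,\cO).
\]
Since $B^2=0$, it follows that some multiple $\mu B$ is a fibre of a fibration of $Y$ with connected fibres. By the theorem on formal functions, $u$ is a power series in a local parameter of the base. So $\mu$ divides $\lambda$.

By \eqref{eq:deg}, the image $\Phi\subset S$ of a general fibre has $A\cdot\Phi\leq2\delta$. Finally, $\Phi^2\leq4\delta^2/A^2<1$, so the pencil has no base points on $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fill}}
The general fibres of a filling are not all isomorphic. Otherwise the uniqueness of stable limits \cite{KSB} would make $X_0$ isomorphic to them, although it has more elliptic singularities.

For a fibre $X$ whose simple elliptic points have degrees $d$, Noether's formula on the minimal resolution gives
\[
3c_2(\Omega)-A^2=36\chi(\cO_X)-4K_X^2-3\sum(12-d).
\]
The first two terms on the right are constant in the family. The left hand side vanishes for $X_0$, by \eqref{eq:prop}. So the number $\delta$ of this section is the one defined in the introduction, and $A^2=K^2=3e(X_\Gamma)$.

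Suppose that $e(X_\Gamma)>56\delta^2$. By Proposition \ref{prop:fib} and specialization, every point of $X_\Gamma^*$ lies on a curve of canonical degree at most $2\delta$. So $\overline X_\Gamma$ has a covering family of irreducible curves $\Phi$ with $(K_{\overline X_\Gamma}+D)\cdot\Phi\leq2\delta$. The Hodge index theorem gives $0\leq\Phi^2<1$. Hence these curves are the fibres of a fibration, and by adjunction $e(\Phi\setminus D)\geq-2\delta$ for a general fibre. This proves part 1.

For part 2, integrating $(3\omega/2\pi)^2$ over the ball gives $K^2\geq9\sinh^4\rho$. So if $K^2\leq168\delta^2$, then $\delta\geq\frac3{13}\sinh^2\rho$. In the remaining case, a curve of degree at most $2\delta$ passes through the centre of the ball. Its area in the ball is at least that of a totally geodesic disc \cite{HT}, so $2\delta\geq3\sinh^2\rho$. In both cases $33n\geq\delta\geq\frac3{13}\sinh^2\rho$. \qed

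\subsection{Relationship to earlier work}

By Serre duality, the obstructions to extending the polar part of a local deformation are given by $H^0(\overline X_\Gamma,\Omega^1(\log D)\otimes K_{\overline X_\Gamma})$, a space of vector valued cusp forms. This parallels the obstruction theory for Heegner divisors in \cite{BF,Hof}.

Proposition \ref{prop:crit} is a weighted form of the argument of Calabi and Vesentini. The use of embedded horoballs to construct weights follows Bakker and Tsimerman \cite{BT}. Filling a cusp by its disc bundle is a different operation, studied in \cite{BG,DG}.

Lemma \ref{lem:reider} is a logarithmic version of results of Reider \cite{Re05,Re21}. He showed that Kodaira--Spencer classes of smooth surfaces with $8c_2<3c_1^2$ are governed by divisors whose degree is bounded in terms of $3c_2-c_1^2$. Our proof uses Higgs sheaves as in Langer's proof of the Miyaoka--Yau inequality \cite{La}. The use of derivations to detect isotriviality is due to Buium \cite{Bu}; for deformations supported on a divisor, see also Rizzi and Zucconi \cite{RZ}. The contraction of the polar divisor is modelled on the birational theory of foliations \cite{Br}.

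\end{document}
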